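\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title[Heegaard surfaces after Dehn filling]{Heegaard surfaces that become isotopic after Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Heegaard splittings of a generic Dehn filling up to isotopy, in all genera at once. Given a compact, orientable 3-manifold $M$ with a torus boundary component, we find a finite set of slopes with the following property. If the filling slope is at Farey distance at least three from this set, then the splittings of the filled manifold are those of $M$, subject to a single relation: stabilization equals boundary stabilization. The number three is optimal. We obtain a similar classification for generic gluings along a separating torus.
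\end{abstract}

\maketitle

\section{Introduction}

Fix a compact, connected, orientable 3-manifold $M$ without sphere boundary components, and a torus component $T$ of $\bdy M$. Write $M(\alpha)$ for the Dehn filling along a slope $\alpha$ on $T$. Each Heegaard splitting of $M$ is also a splitting of $M(\alpha)$. Does every splitting of $M(\alpha)$ arise in this way, and when do two splittings of $M$ give the same one?

Bachman, Derby-Talbot and Sedgwick \cite{BDS10} answered these questions for closed essential surfaces in irreducible manifolds. Filling gives a bijection on isotopy classes once $\alpha$ is at distance at least two from a certain finite set of slopes, and the same set serves for every genus. Here and below, distance $d$ is measured in the Farey graph, in which two slopes are adjacent if they meet once.

For Heegaard surfaces, Moriah and Sedgwick \cite{MS07} list four effects that filling can have. The genus may drop, a new splitting may appear, a splitting may destabilize, or distinct splittings may become isotopic. The first two are restricted by work of Moriah and Rubinstein \cite{MR97}, Rieck and Sedgwick \cite{RS01a,RS01b}, and Futer and Purcell \cite{FP13}. For instance, if $M$ is hyperbolic and $g$ is fixed, then no new splitting of genus at most $g$ appears outside finitely many slopes and lines of slopes. We first show that this needs no bound on the genus and no hypothesis on $M$.

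\begin{thm}
\label{t:Existence}
There is a finite set $\Omega$ of slopes on $T$ such that, if $d(\alpha,\Omega)\ge 2$, then every Heegaard splitting of $M(\alpha)$ is isotopic to a Heegaard splitting of $M$.
\end{thm}

Our main result concerns the other two effects, for which \cite{MS07} gives examples and sufficient conditions. We regard a splitting as having a \emph{lower} and an \emph{upper} side, which isotopies must respect. Let $s(H)$ be the stabilization of a splitting $H$ of $M$. Let $b(H)$ be its \emph{boundary stabilization}, the amalgamation of $H$ with the genus two splitting of a collar of $T$ given by two parallel tori and a vertical tube. Both operations raise the genus by one. The second moves $T$ to the other side, so $s(H)$ and $b(H)$ are never isotopic in $M$. They are isotopic in every filling, because a solid torus has only one splitting of genus two.

Call two splittings of $M$ \emph{equivalent} if they are joined by a finite sequence of splittings in which, up to isotopy, each consecutive pair has the form $\{s(H),b(H)\}$. Generically, this unavoidable identification is the only one.

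\begin{thm}
\label{t:Isotopy}
There is a finite set $\Omega$ of slopes on $T$ such that, if $d(\alpha,\Omega)\ge 3$, then two Heegaard splittings of $M$, of any genus, are isotopic in $M(\alpha)$ if and only if they are equivalent.
\end{thm}

The two theorems determine the \emph{Heegaard tree} of $M(\alpha)$, the graph whose vertices are isotopy classes of splittings and whose edges are stabilizations.

\begin{cor}
\label{c:Main}
There is a finite set $\Omega$ of slopes on $T$ such that the following hold whenever $d(\alpha,\Omega)\ge 3$.
\begin{enumerate}
\item The Heegaard tree of $M(\alpha)$ is the quotient of that of $M$ by equivalence. In particular it does not depend on $\alpha$.
\item Filling is a bijection from isotopy classes of splittings of $M$ that are neither stabilized nor boundary stabilized to isotopy classes of unstabilized splittings of $M(\alpha)$.
\item If two splittings of $M$ have $T$ on the same side and are isotopic in $M(\alpha)$, then they are isotopic in $M$ after one stabilization.
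\end{enumerate}
\end{cor}

Neither constant can be lowered, as the torus knot exteriors in \cite[Section 3]{MS07} show. Their unstabilized splittings all have genus two, yet all but finitely many of the fillings $1/n$ have unstabilized splittings of higher genus. Moreover, their inner and outer splittings, which are distinct and of minimal genus, become isotopic for every slope at distance two from the Seifert fiber. Given any finite set of slopes, some of these fillings meet each slope in the set as many times as we like.

The proof also applies when the solid torus is replaced by another manifold $M'$ of the same kind as $M$, with torus boundary component $T'$. A \emph{pair} $(H,H')$ consists of splittings of $M$ and $M'$ with one of $T,T'$ on the lower side and the other on the upper side.

\begin{thm}
\label{t:Gluing}
There are finite sets of slopes $\Omega$ on $T$ and $\Omega'$ on $T'$ with the following property. If $\phi\colon T'\to T$ is a homeomorphism and $d(\Omega,\phi(\Omega'))\ge 3$, then amalgamation identifies the isotopy classes of Heegaard splittings of $M\cup_\phi M'$ with the pairs of isotopy classes, modulo the relations
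\[(s(H),H')\sim(H,s(H')),\qquad (b(H),H')\sim (H,b(H')).\]
\end{thm}

For sufficiently complicated gluings along an incompressible torus, surjectivity is proved in \cite{BDS16}, and uniqueness results for bounded genus are proved in \cite{Ba13}.

The closest earlier work is Bachman's series of preprints \cite{BaN}. There he bounds the Farey distance from a finite set to the boundary slope of a topologically minimal surface of given index. He deduces that certain amalgamations along tori are unstabilized regardless of genus. Proposition~\ref{p:Connected} below is an analogue of his bound, with a different proof, and we do not use those preprints. The first of them cites a paper on the preservation of Heegaard splittings under most Dehn fillings, which to our knowledge has not appeared.

We work in the complement of both the core of the filling and the edges of a triangulation. In Section~\ref{s:Disks} we show that a surface running from the core into the triangulation has a simply connected disk complex. Instead of normalizing the surface, we foliate the complement and use the fact that, in a generic two-parameter family, few tangencies lie on a common leaf. In Section~\ref{s:Systems} we deduce that a generalized Heegaard splitting can be simplified until some level is parallel to $T$, and we compare all ways of doing so. Thin position has been applied to isotopies of splittings in a similar spirit in \cite{Ba13,Jo10}. Section~\ref{s:Filling} contains the proofs of the theorems.

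\section{Disk complexes}
\label{s:Disks}

Let $N=M(\alpha)$, and let $K$ be the core of the attached solid torus. Write $M=(T\times[0,1])\cup M_0$, with $T=T\times\{0\}$. Fix a triangulation of $M_0$ that has a single vertex on $T\times\{1\}$ and has an ideal vertex for each other boundary component. Simplices need not be embedded. After coning each tetrahedron from an interior point, we may assume that every edge occurs exactly once in the boundary of some face. These choices do not depend on $\alpha$.

Let $Y$ be $N$ with a small open ball removed around each non-ideal vertex. Let $\tau\subset Y$ be the union of $K$ and the edges. This is a properly embedded 1-manifold that meets every component of $\bdy Y$. Let $X$ be the exterior of $\tau$ in $Y$. Its boundary contains $T$ and the union $A$ of the annuli around the edges.

The manifold $X$ is a union of the following products, which we call \emph{pieces}.
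\begin{enumerate}
\item The collar $T\times[0,1]$.
\item For each face, a thickening $P\times[0,1]$, where $P$ is a triangle with truncated corners.
\item For each tetrahedron, with vertices $1,2,3,4$, a ball $O\times[-1,1]$. Here $O$ is a square with truncated corners whose sides run along the edges $12,23,34,41$. The disk $O\times\{1\}$ consists of copies of the faces $123$ and $134$, joined by a rectangle of $A$ along the edge $13$. Likewise $O\times\{-1\}$ is made from $124$, $234$ and the edge $24$.
\end{enumerate}
Similarly, $T\times\{1\}$ consists of copies of two faces, three rectangles of $A$, and a disk in $\bdy Y$.

Thus $X$ is obtained from the collar by adding balls and 1-handles. It follows that $X$ is irreducible and that $T$ is incompressible in $X$. Also, \emph{no sphere in $Y$ meets $\tau$ transversely in exactly one point}. Such a sphere would either compress $T$ or meet some face in a compact 1-manifold with one endpoint.

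\begin{dfn}
Let $Q$ be a compact, orientable, properly embedded surface in an orientable 3-manifold $Z$. A curve on $Q$ is \emph{essential} if it bounds no disk in $Q$; it may be parallel to $\bdy Q$. A vertex of the \emph{disk complex} $\Gamma(Q)$ is an isotopy class of essential curves, together with a side of $Q$ on which the curve bounds a compressing disk. Vertices span a simplex if their curves can be made disjoint.

When $Z=X$, a \emph{half-disk} is an embedded disk $D$ whose boundary is the union of an arc $D\cap \bdy X\subset A$ and an arc $D\cap Q$ joining different components of $\bdy Q$. We enlarge $\Gamma(Q)$ to a complex $\Gamma^+(Q)$ by adding the isotopy classes of the arcs $D\cap Q$. A simplex of $\Gamma^+(Q)$ is a disjoint system of curves from $\Gamma(Q)$ and arcs, where the arcs come from pairwise disjoint half-disks.
\end{dfn}

We may allow the interior of a compressing disk to meet $Q$ in inessential circles, since cutting and pasting along innermost disks of $Q$ removes them. The same goes for a disjoint collection of half-disks. We use this without further comment.

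A surface $Q\subset X$ with $\bdy Q\subset T\cup A$ is \emph{straight} if $Q\cap A$ consists of core curves and, near $\bdy X$, the surface is vertical in every piece.

\begin{dfn}
A \emph{leaf} is a level of a piece, other than its two end levels. Let $Q$ be straight, and let $\lambda$ be a leaf transverse to $Q$. An arc of $Q\cap\lambda$ is \emph{returning} if its ends lie on the same side of the triangle or square $\lambda$. We say $\lambda$ is \emph{labelled} if $Q\cap \lambda$ contains a returning arc, or a circle that is essential in $Q$ and bounds a disk in $\lambda$. Its \emph{label} is an innermost such circle or, if there is none, an outermost returning arc.
\end{dfn}

The ends of a returning arc lie on different components of $\bdy Q$, so a label is a vertex of $\Gamma^+(Q)$. We use the same terms for a product piece in any other manifold $Z$, but then allow only circles as labels and put $\Gamma^+=\Gamma$.

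A \emph{family of dimension $j$} is a smooth family $Q_x$ of embeddings of $Q$, indexed by a $j$-ball, that are isotopic to the inclusion through embeddings fixed near $\bdy Z$. The next lemma combines a covering argument of Hatcher \cite{Ha76} with the way Bachman \cite{Ba10} builds families from spheres in a disk complex.

\begin{lem}
\label{l:Cover}
Let $k\in\{1,2\}$. Suppose every family of dimension at most $k$ can be approximated by one in which each member has a labelled leaf. Then $\Gamma^+(Q)$ is non-empty, and for $1\le j\le k$ every map $S^{j-1}\to\Gamma(Q)$ is null-homotopic in $\Gamma^+(Q)$.
\end{lem}

\begin{proof}
Any label shows that $\Gamma^+(Q)\neq\emptyset$. We treat $j=2$. The case $j=1$ is the same, with an interval in place of the disk.

Let $\gamma_1,\dots,\gamma_n$ be the vertices of an edge loop in $\Gamma(Q)$. Allowing repetitions, we may take $n\ge4$ and represent them by compressing disks $D_i$ such that cyclically consecutive disks are disjoint. Indeed, cutting and pasting makes each disk disjoint from its predecessor. To close the loop, note that two disks representing the same vertex are joined by a chain of such disks with consecutive terms disjoint.

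Perturb $D_i$ so that a small subdisk $d_i$ either lies in a leaf $\lambda_i$ or misses all the pieces. Take the $\lambda_i$ to be distinct. Choose an isotopy $\psi_i^t$, $0\le t\le 1$, supported near $D_i$, that preserves a slightly larger disk and shrinks $D_i$ into the interior of $d_i$. Consecutive isotopies have disjoint supports.

Divide $\bdy D^2$ into consecutive arcs $I_1,\dots,I_n$. Choose smooth functions $a_i\colon D^2\to[0,1]$, equal to $1$ near $I_i$, whose supports meet only for consecutive indices. Let $Q_x$ be the image of $Q$ under the composition of the commuting maps $\psi_i^{a_i(x)}$. For $x$ in a small neighborhood $U_i$ of $I_i$, the vertex $\gamma_i$ is represented on $Q_x$ by a transverse circle of $Q_x\cap\lambda_i$, or by a curve missing all the pieces. This persists under small perturbations, so we may assume that each $Q_x$ has a labelled leaf.

A label persists when either $x$ or the leaf moves slightly. Hence we can cover the rest of $D^2$ by finitely many open sets $U$ missing $\bdy D^2$, each with a leaf that carries one fixed label for all $x\in U$. We can choose these leaves distinct from each other and from the $\lambda_i$. Assign $\gamma_i$ to $U_i$, and assign to each other set its label.

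If several sets contain $x$, then the corresponding curves and arcs are disjoint on $Q_x$, and so are the half-disks, because distinct leaves are disjoint. These vertices therefore span a simplex. A partition of unity now gives a map $D^2\to\Gamma^+(Q)$ whose restriction to $\bdy D^2$ is homotopic to the original loop.
\end{proof}

A \emph{pattern} is a system of disjoint normal arcs in the faces of the triangulation that match along the edges. It forms a system of curves on the boundary of each tetrahedron. The pattern is \emph{short} if each of these curves crosses the edges of its tetrahedron at most $32$ times.

The following is a version of the finiteness theorems of Hatcher \cite{Ha82} and Jaco and Sedgwick \cite{JS03}; see also \cite{BDS16}. We give a proof using the bilinear form familiar from \cite{NZ85}.

\begin{lem}
\label{l:Slopes}
Only finitely many slopes are represented by essential curves of short patterns on $T\times\{1\}$.
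\end{lem}

\begin{proof}
On an oriented face, a pattern gives a vector $x\in\mathbb R^3$ listing the numbers of arcs at the three corners in cyclic order. For two patterns with vectors $x,x'$, put
\[\omega=\det(x,x',\mathbf 1)=\sum_{i\in\mathbb Z/3}(x_ix'_{i+1}-x_{i+1}x'_i),\qquad \mathbf 1=(1,1,1).\]
Let $\omega_\sigma$ be the sum of these numbers over the faces of a tetrahedron $\sigma$. If $x$ is a single arc at a corner $v$, then $\omega$ is the difference of the weights of the second pattern on the two edges at $v$. These differences cancel around $v$, so the curve linking $v$ lies in the kernel of $\omega_\sigma$.

A normal curve system on $\bdy\sigma$ consists of vertex links and parallel copies of at most one other curve. For short patterns there are finitely many possibilities for that curve. Thus short patterns fall into finitely many classes, such that $\omega_\sigma=0$ for every $\sigma$ and any two patterns in the same class.

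Sum over the tetrahedra. Interior faces cancel. On the two faces of $T\times\{1\}$ a pattern has the same vector $x$, in the same cyclic order, so we get $\det(x,x',\mathbf 1)=0$. The pattern has an essential curve on this torus exactly when $x$ is non-zero in $\mathbb R^3/\mathbb R\mathbf 1$, and the ray through $x$ in this plane then determines the slope. Hence each class gives at most two slopes.
\end{proof}

\begin{dfn}
Let $\Omega$ be the finite set consisting of the slopes in Lemma~\ref{l:Slopes} and the slopes of all essential curves on $T\times\{1\}$ that cross the edges at most $36$ times.
\end{dfn}

\begin{dfn}
A compact, orientable, properly embedded surface $Q\subset X$ is \emph{crossing} if $\bdy Q\subset T\cup A$, the curves of $Q\cap T$ have slope $\alpha$, and $Q$ meets every torus in $X$ that is parallel to $T$. We do not require $Q$ to be connected.
\end{dfn}

Since $X$ is irreducible and $T$ is incompressible, a transverse torus parallel to $T$ must meet a crossing surface $Q$ in some curve that is essential in $Q$. Otherwise we could isotope it off $Q$.

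\begin{lem}
\label{l:Labels}
Let $k\in\{1,2\}$ and suppose $d(\alpha,\Omega)>k$. If $Q$ is straight and crossing, then each member of a generic family of dimension at most $k$ has a labelled leaf.
\end{lem}

\begin{proof}
Extend each piece $O\times[-1,1]$ to $O\times[-1-\epsilon,1+\epsilon]$ by adding thin layers of the adjacent face pieces and filling in the gaps over the rectangles of $A$. Extend the collar to $T\times[0,1+\epsilon]$ in the same way. The surfaces extend vertically across the gaps.

Consider the height function of an extended piece on a member of the family. It has no critical points near $\bdy X$ or in the gaps. By transversality (see \cite{Ce70}), in a generic family it has finitely many critical points, each of the local form $\pm u^2\pm v^n$ with $2\le n\le4$. Moreover, if $m_1,m_2,\dots$ are the numbers of critical points on its critical levels, then
\begin{equation}
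\label{e:Count}
\sum_i(m_i-1)\le k\le 2.
\end{equation}
Across a level with $m$ critical points, the level curves change by at most $m$ disjoint band moves, together with births and deaths of small circles.

Suppose some member of such a family, which we again call $Q$, has no labelled leaf. In each face piece, the arcs on a transverse leaf are then normal. They are determined by their endpoints, so they define a pattern.

\medskip
\noindent{\it Step 1. The pattern is short.}
Fix a tetrahedron. The arcs on a regular level of its extended piece give a non-crossing matching of a fixed set of points on the sides of $O$. No arc is returning. For heights in $(-1,1)$ this is our assumption, and for the remaining heights it holds because the arcs in the faces are normal. The pattern on the boundary of the tetrahedron is the union of the top matching $\mu_+$ and the bottom matching $\mu_-$. Each of their arcs crosses the edge $13$ or $24$ at most once. So it suffices to show that each curve of $\mu_+\cup\mu_-$ has at most $16$ arcs.

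Suppose first that the matching changes at a level with just one critical point. Then a band joins two different arcs. With their endpoints $p_1,\dots,p_4$ in cyclic order, it replaces $\{p_1p_2,p_3p_4\}$ by $\{p_2p_3,p_4p_1\}$. None of these four arcs is returning, so the $p_i$ lie on four different sides. The other arcs miss the band and these two arcs. Hence every arc of the matching cuts off a corner of the square.

A matching without returning arcs has this last property exactly when the two pairs of opposite sides carry the same total number of points. So $\mu_+$ and $\mu_-$ have it too. Their numbers of arcs at the four corners differ by $(q,-q,q,-q)$ for some integer $q$. An arc common to both gives a curve with two arcs, and the remaining arcs form $|q|$ parallel curves with four arcs each.

Suppose instead that the matching changes only at levels with at least two critical points. By \eqref{e:Count} these levels contain at most four critical points in all. Each band affects at most two arcs, so all but at most eight arcs of $\mu_+$ are also arcs of $\mu_-$. Again every curve has at most $16$ arcs.

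\medskip
\noindent{\it Step 2. The slope changes little across the collar.}
For a regular $t<1$, the torus $T\times\{t\}$ contains a curve that is essential in $Q$. As the leaf is not labelled, this curve is also essential in the torus. Thus every such level has a slope, and near $t=0$ the slope is $\alpha$.

Let $c_-$ and $c_+$ be the curves just below and just above a level with $m$ critical points, and suppose both have essential components. An orientation of $Q$ orients them so that they are homologous. If their class is non-zero, their slopes agree. Otherwise each has at least two essential components, so $c_-$ and $c_+$ have geometric intersection number at least $4\Delta$, where $\Delta$ is the intersection number of the two slopes.

Each band is attached to the left of $c_-$ at both ends or to the right at both ends. Pushing $c_+$ slightly to its left makes it meet $c_-$ in four points for each band on the right, and nowhere else. The same holds with left and right exchanged. Hence $\Delta\le\lfloor m/2\rfloor$. Since $m\le 3$, the slope is unchanged if $m=1$ and otherwise moves a distance of at most one. By \eqref{e:Count} it moves a total distance of at most $k$.

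\medskip
\noindent{\it Step 3. The last slope is in $\Omega$.}
Just above height $1$, the level curves are those of the pattern, together with circles inside the faces. If the pattern has an essential curve there, its slope lies in $\Omega$ by Step 1. If not, the pattern on this torus consists of vertex links, each crossing the edges six times. The curves just below height $1$ are obtained by at most three band moves inside the faces, and these involve at most six of the links. An essential curve just below height $1$ therefore crosses the edges at most $36$ times, and its slope lies in $\Omega$.

In either case $d(\alpha,\Omega)\le k$, a contradiction.
\end{proof}

\begin{pro}
\label{p:Connected}
Let $k\in\{1,2\}$ and suppose $d(\alpha,\Omega)>k$. If $Q$ is crossing, then $\Gamma(Q)$ is non-empty and $(k-1)$-connected.
\end{pro}

\begin{proof}
We induct on the first Betti number of $Q$.

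Suppose some curve of $\bdy Q$ is trivial in $A$ and does not bound a disk component of $Q$. Take an innermost such curve, and push the disk it bounds into $X$. This gives a vertex of $\Gamma(Q)$ whose curve is parallel to $\bdy Q$. Then $\Gamma(Q)$ is a cone, and we are done. Otherwise, delete the disk components whose boundaries are trivial in $A$. This does not change $\Gamma(Q)$, and $Q$ remains crossing. After an isotopy, $Q$ is straight.

Let $\rho$ be a simplex of $\Gamma^+(Q)$ consisting of arcs, and let $L_\rho\subset\Gamma(Q)$ be spanned by the curves disjoint from $\rho$. Let $Q'$ be obtained by $\bdy$-compressing $Q$ along disjoint half-disks for $\rho$. As an abstract surface $Q'$ is $Q$ cut along $\rho$, so it has smaller first Betti number.

Up to isotopy, $Q$ is recovered from $Q'$ by attaching bands arbitrarily close to $A$. Hence $Q'$ is crossing, and each compressing disk for $Q'$ is a compressing disk for $Q$ that misses $\rho$. Conversely, a compressing disk for $Q$ whose boundary misses $\rho$ meets the half-disks only in circles, which can be removed. Thus $L_\rho\cong\Gamma(Q')$, and by induction $L_\rho$ is non-empty and $(k-1)$-connected.

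We build $\Gamma^+(Q)$ from $\Gamma(Q)$ by attaching the contractible complexes $\rho*L_\rho$ along $\bdy\rho*L_\rho$, in order of increasing dimension of $\rho$. Each $\bdy\rho*L_\rho$ is non-empty and $(k-1)$-connected. So the inclusion $\Gamma(Q)\to\Gamma^+(Q)$ is a bijection on components and, when $k=2$, an isomorphism on fundamental groups. Lemmas~\ref{l:Cover} and~\ref{l:Labels} finish the proof.
\end{proof}

\section{Splitting systems}
\label{s:Systems}

We now set up generalized Heegaard splittings of $(Y,\tau)$, following \cite{ST94,HS01,TT18}. The \emph{punctures} of a surface are its intersections with $\tau$. All disks below miss $\tau$, and the words \emph{essential} and \emph{compressing} refer to the complement of $\tau$.

\begin{dfn}
A \emph{trivial ball} is a ball in the interior of $Y$ that either misses $\tau$ or meets it in one unknotted arc. Its boundary is a \emph{trivial sphere}. A \emph{product} is a submanifold $R\times[0,1]$, with $R$ closed and connected, that meets $\tau$ in vertical arcs. A \emph{body} $C$ is a connected submanifold obtained from disjoint trivial balls and products by attaching 1-handles, disjoint from $\tau$, to the balls and to the surfaces $R\times\{1\}$. The union of the surfaces $R\times\{0\}$ is $\bdy_-C$, and the rest of $\bdy C$ is $\bdy_+C$.
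\end{dfn}

Every unpunctured sphere is trivial. Trivial balls with disjoint boundaries are nested or disjoint. We will use the following standard consequences of innermost circle and outermost arc arguments.
\begin{enumerate}
\item[(a)] Cutting a body along disjoint disks with boundary in $\bdy_+C$ gives bodies. Gluing $\bdy_+$ of one body to a component of $\bdy_-$ of another gives a body.
\item[(b)] The surface $\bdy_-C$ is incompressible in $C$. The disk complex of $\bdy_+C$ in $C$ is connected or empty.
\item[(c)] If $\bdy_-C$ contains no unpunctured sphere, then $C\setminus\tau$ is irreducible. If in addition $\bdy_+C$ has no compressing disk in $C$, then $C$ is a trivial ball or a product.
\end{enumerate}

Fix a partition of the components of $\bdy Y$ into $\bdy_-Y$ and $\bdy_+Y$, with the spheres around the vertices in $\bdy_-Y$.

\begin{dfn}
A \emph{system} is a finite collection of disjoint, closed, connected, 2-sided surfaces in the interior of $Y$, transverse to $\tau$. They are called \emph{levels}, and each is designated \emph{thick} or \emph{thin}. We require the following.
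\begin{enumerate}
\item The thin levels cut $Y$ into \emph{blocks}, each containing one thick level $F$. The level $F$ cuts its block into a \emph{lower} and an \emph{upper} body, each with $\bdy_+=F$.
\item Each thin level has an upper body on one side and a lower body on the other. Also $\bdy_-Y$ lies in lower bodies and $\bdy_+Y$ in upper bodies.
\item The blocks can be ordered so that crossing a thin level out of an upper body always leads to a later block.
\end{enumerate}
Systems are considered up to isotopy preserving $\tau$.
\end{dfn}

Write $F/\cD$ for the result of surgering $F$ along a collection of disks $\cD$.

\begin{dfn}
There are three \emph{moves} on systems.

\emph{Untelescoping.} Let $F$ be a thick level. Let $\cD$ and $\cE$ be finite collections of disks in its lower and upper bodies, with boundaries on $F$, all pairwise disjoint. Replace $F$ by disjoint copies of
\[F/\cD,\qquad F/(\cD\cup\cE),\qquad F/\cE,\]
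in this order from below. The components of the middle surface are thin and the others are thick. The move is \emph{degenerate} if $\cD$ or $\cE$ contains no disk with essential boundary.

\emph{Consolidation.} If a body is a product between a thick level and a thin level, delete both levels.

\emph{Discarding.} If a thin level bounds a trivial ball $B$, delete all levels in $B$, including $\bdy B$.
\end{dfn}

By (a), each move produces a system. A \emph{reduction} is any move other than a degenerate untelescoping. A \emph{reduct} of a system is the result of a possibly empty sequence of reductions.

As in \cite{BDS10}, the \emph{width} of a level $F$ is the pair $(\mathrm{genus}(F),|F\cap\tau|)$. The \emph{size} of a system is the non-increasing list of the widths of its thick levels. Both are ordered lexicographically, and sizes are well ordered. A reduction either deletes thick levels or replaces one by levels of smaller width, so it lowers size.

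If we forget $\tau$ and fill in the vertex balls, a system becomes a generalized Heegaard splitting of $N$. Choosing handle structures on the bodies and attaching the 0- and 1-handles first gives a Heegaard splitting, the \emph{amalgamation}. It is well defined up to isotopy, and may be formed in stages along separating thin levels \cite{Sc93,La08}. Its genus is the \emph{genus} of the system. Untelescoping and consolidation do not change the amalgamation, since one handle structure serves for both systems. Discarding destabilizes it zero or more times, because splittings of a ball are standard \cite{Wa68a}.

A system is \emph{clean} if no thin level is a trivial sphere. By the next lemma, no body of a clean system is a trivial ball.

\begin{lem}
\label{l:ThickSphere}
If a thick level $F$ is a trivial sphere, then $F$ lies in a trivial ball bounded by a thin level.
\end{lem}

\begin{proof}
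Let $C$ be the body adjacent to $F$ outside its trivial ball. Each unpunctured sphere in $\bdy_-C$ is a thin level and bounds a trivial ball. If one of these balls contains $F$, we are done. Otherwise add them to $C$, obtaining a body $C'$. As no sphere has exactly one puncture, $F$ has no compressing disk. By (c), $C'$ is a trivial ball or a product. Since $\bdy Y$ has at least two components, $C'$ is a product whose other end is a thin level. This level bounds the required ball.
\end{proof}

\begin{lem}
\label{l:Degenerate}
Two systems related by a move have a common reduct.
\end{lem}

\begin{proof}
We need only consider a degenerate untelescoping from $\cS$ to $\cS'$ at a level $F$. Discard from both systems the balls bounded by the unpunctured thin spheres of $\cS$. If $F$ lies in one of them, the results agree. Otherwise they are related by the same untelescoping, so we may assume that $\cS$ has no such spheres.

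By (c), each disk with inessential boundary is now parallel into $F$. One that is innermost on $F$ contributes to $\cS'$ a thick sphere and a parallel thin sphere around the ball of parallelism. Discarding this ball has the same effect as omitting the disk. Thus $\cS'$ reduces to an untelescoping in which, say, $\cD$ is empty. The thin and thick copies of $F/\cE$ are then parallel, and consolidating them recovers $\cS$.
\end{proof}

\begin{dfn}
A system is \emph{split} if some thin level is a torus in $X$ parallel to $T$.
\end{dfn}

\begin{lem}
\label{l:Split}
If a torus in $X$ parallel to $T$ misses every level, then the system is split. If a move is applied to a split system, then the two systems share a thin level parallel to $T$.
\end{lem}

\begin{proof}
Such a torus lies in a body and is incompressible in $X$. Disk swaps remove its intersections with the cocores of the 1-handles without changing its isotopy class in $X$. It then lies in the complement of $\tau$ in a trivial ball or a product. The fundamental group of this complement contains $\mathbb Z^2$. So we have a product $R\times[0,1]$ with $R$ an unpunctured torus, and our torus is parallel to $R$. Every component of $\bdy Y$ is punctured, so $R$ is a thin level.

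Untelescoping and discarding cannot delete a thin level parallel to $T$. If a consolidation deletes one, that torus misses all remaining levels. By the first part another such thin level remains.
\end{proof}

For a thick level $F$, let $\Gamma(F)$ denote its disk complex in the exterior of $\tau$ in its block.

\begin{lem}
\label{l:GoodLevel}
Let $k\in\{1,2\}$ and suppose $d(\alpha,\Omega)>k$. Let $\cS$ be a clean system that is not split and admits no consolidation. Then some thick level $F$ has compressing disks in both of its bodies, and has $\Gamma(F)$ $(k-1)$-connected.
\end{lem}

\begin{proof}
By (c) and Lemma~\ref{l:ThickSphere}, a body without compressing disks is a product. As there is no consolidation, its other end lies in $\bdy Y$. Let $\cR$ be the union of the thin levels.

\medskip
\noindent{\it Case 1. $\cR\cap X$ has a compressing disk $D$.}
Let $F$ be the thick level of the block containing $D$, and let $Z$ be the exterior of $\tau$ in this block. Neither body is a product adjacent to $\bdy Y$, since $D$ would then contradict (b) for the other body. So both have compressing disks.

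Take a neighborhood $D\times[0,1]$ as the only piece in $Z$. After any isotopy of $F\cap Z$, some leaf is transverse to it, by Sard's theorem. This leaf contains a circle that is essential in $F\cap Z$, since otherwise cutting and pasting would contradict (b). By Lemma~\ref{l:Cover}, $\Gamma(F)$ is simply connected.

\medskip
\noindent{\it Case 2. $\cR\cap X$ is incompressible.}
No body contains $K$, so some thick level $F$ meets $K$. Both of its bodies meet $K$, so neither is a product adjacent to $\bdy Y$. Thus both have compressing disks. Put $Q=(F\cup\cR)\cap X$. Then $\Gamma(Q)=\Gamma(F)$, so by Proposition~\ref{p:Connected} it suffices to show that $Q$ is crossing.

Suppose a torus $T_1$ parallel to $T$ misses $Q$. It bounds a solid torus $U$ with $U\cap\tau=K$, and $F\subset U$. Suppose $U$ contains a thin level $R$. Then $R\cap X$ is an incompressible surface in the collar $U\cap X$, with any boundary on $T$, and it is not a sphere. By \cite[Proposition 3.1]{Wa68b} it is a torus or an annulus parallel into $T$. In the first case $\cS$ is split, and in the second $R$ is a trivial sphere. Both are excluded.

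So $U$ contains no thin level. Then $T_1$ lies in the block of $F$ and misses every level, contradicting Lemma~\ref{l:Split}.
\end{proof}

\begin{pro}
\label{p:Extend}
If $d(\alpha,\Omega)\ge2$, then every system has a split reduct.

Suppose $d(\alpha,\Omega)\ge3$, and let $r$ be a function on the split systems of genus at most $g$ that is unchanged by moves. Then $r$ extends to a function on all systems of genus at most $g$ that is unchanged by moves.
\end{pro}

\begin{proof}
In the situation of Lemma~\ref{l:GoodLevel}, $\Gamma(F)$ has an edge from a lower vertex to an upper vertex, and this gives a non-degenerate untelescoping. Thus every system that is not split admits a reduction. This proves the first assertion.

For the second, we show by induction on size that $r$ takes a single value on the split reducts of a system $\cS$, and we call this value $r(\cS)$. Invariance under moves then follows from Lemma~\ref{l:Degenerate}. In the inductive step we may therefore use invariance under any move between two systems smaller than $\cS$.

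If $\cS$ is split, there is nothing to prove. Otherwise we must show that all single reductions of $\cS$ give the same value.

\medskip
\noindent{\it Case 1. $\cS$ is not clean.}
Let $B$ be a maximal trivial ball bounded by a thin level, and let $\cS_B$ be the result of discarding it. Consider any other reduction that leaves $\bdy B$ in place. If it occurs inside $B$, then discarding $B$ afterwards gives $\cS_B$. If it occurs outside, it commutes with discarding $B$. Either way its value is $r(\cS_B)$.

By maximality, the only remaining reduction is a consolidation of $\bdy B$ with a thick sphere $F$. Lemma~\ref{l:ThickSphere} and maximality give $F\subset B$. Let $C$ be the body on the inner side of $F$. The components of $\bdy_-C$ are spheres with at most two punctures. They bound balls in $B$, and these are trivial because an unknotted arc has no knotted summand. Discarding these balls after the consolidation gives $\cS_B$.

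\medskip
\noindent{\it Case 2. $\cS$ is clean and admits a consolidation.}
Fix one consolidation. Its thick level has no compressing disk on the product side. So any non-degenerate untelescoping occurs in another block, and commutes with the consolidation. A second consolidation commutes with the first unless they share a level. If they do, the three levels involved are parallel and the two results are isotopic.

\medskip
\noindent{\it Case 3. $\cS$ is clean and admits no consolidation.}
Take $F$ from Lemma~\ref{l:GoodLevel}, with $k=2$. Untelescopings at different levels commute, so it suffices to compare those at $F$. Let $v(\cD,\cE)$ be the value of $r$ after a non-degenerate untelescoping along $\cD$ and $\cE$.

We claim that enlarging $\cE$ to a disjoint collection $\cE\cup\cE'$ does not change $v$. Untelescope along $(\cD,\cE)$, and then untelescope each component of $F/\cE$ along those disks of $\cD$ and $\cE'$ that are incident to it. From below, the resulting surfaces are
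\[F/\cD,\quad F/(\cD\cup\cE),\quad F/(\cD\cup\cE),\quad F/(\cD\cup\cE\cup\cE'),\quad F/(\cE\cup\cE').\]
Consolidating the second and third gives the untelescoping along $(\cD,\cE\cup\cE')$. Every new thick level in this process has smaller width than $F$, so all these systems are smaller than $\cS$. This proves the claim. The same holds for enlarging $\cD$.

It remains to compare the values $v(D,E)$ for single compressing disks. By (c), the disjoint pair $(D,E)$ is determined up to isotopy by the corresponding edge of $\Gamma(F)$, with one exception. If $\bdy D$ and $\bdy E$ are parallel, then $\bdy E$ may lie on either side of $\bdy D$. These two choices give the same value, by the claim applied to both copies of $E$ at once. So $v$ is a function on the \emph{mixed} edges of $\Gamma(F)$, those joining a lower vertex to an upper one. By the claim, two mixed edges of a common triangle have the same value.

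Fix one value of $v$. The $\mathbb Z/2$-cochain that equals $1$ exactly on the mixed edges with this value is therefore a cocycle. As $\Gamma(F)$ is simply connected, it is the coboundary of a function on the vertices. By (b), that function is constant on the lower vertices and constant on the upper vertices. Hence $v$ is constant.
\end{proof}

\section{Heegaard surfaces after Dehn filling}
\label{s:Filling}

We use the following results of Scharlemann and Thompson \cite{ST93}. Every splitting of a solid torus is obtained by stabilizing the genus one splitting. Every splitting of $T\times[0,1]$ is obtained by stabilizing either the product splitting or the genus two splitting used to define $b$. The first case occurs when the two boundary tori are on different sides, and the second when they are on the same side.

Let $\cS$ be a split system, with a thin level $R$ parallel to $T$. The level $R$ cuts $N$ into a solid torus and a copy of $M$, which the collar identifies with $M$ up to isotopy. Amalgamating the levels in this copy gives a splitting $H(\cS,R)$ of $M$. The levels in the solid torus amalgamate to a standard splitting. So the amalgamation of $\cS$ is obtained from $H(\cS,R)$ in $N$ by zero or more stabilizations.

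\begin{dfn}
A function $f\colon Y\to[0,1]$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item We have $f^{-1}(0)=\bdy_-Y$ and $f^{-1}(1)=\bdy_+Y$.
\item Both $f$ and $f|_\tau$ are Morse, with no critical points on $\bdy Y$. No critical point of $f$ lies on $\tau$, and all critical values are distinct.
\item The function $f|_\tau$ has a critical point on each component of $\tau$.
\end{enumerate}
Cut $Y$ along one regular level between each two consecutive critical values. Each resulting component is a body. Take the components of the cutting levels as thin levels, and a parallel copy of $\bdy_+$ of each body as a thick level. This defines a system $\cS(f)$.
\end{dfn}

The amalgamation of $\cS(f)$ is the usual Heegaard splitting determined by $f$. For a suitable partition of $\bdy Y$, every splitting of $N$ arises in this way. This is enough for the first theorem, which we restate.

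\bigskip
\noindent{\bf Theorem \ref{t:Existence}.} {\it There is a finite set $\Omega$ of slopes on $T$ such that, if $d(\alpha,\Omega)\ge 2$, then every Heegaard splitting of $M(\alpha)$ is isotopic to a Heegaard splitting of $M$.}

\begin{proof}
Take $\Omega$ as in Section~\ref{s:Disks}. A given splitting of $N$ is the amalgamation of some system. By Proposition~\ref{p:Extend} this system has a split reduct $\cS$. The given splitting is then obtained from $H(\cS,R)$ by stabilizations, which can be performed in $M$.
\end{proof}

For a split system of genus at most $g$, let $r(\cS)$ be the equivalence class of the splitting of $M$ obtained by stabilizing $H(\cS,R)$ up to genus $g$.

\begin{lem}
\label{l:Invariant}
The class $r(\cS)$ does not depend on $R$ and is unchanged by moves.
\end{lem}

\begin{proof}
Two choices $R_1,R_2$ cobound a copy of $T\times[0,1]$. Say $R_1$ is the one nearer to $K$. Then $H(\cS,R_1)$ is the amalgamation of $H=H(\cS,R_2)$ with a splitting of $T\times[0,1]$, so it equals $s^j(H)$ or $s^jb(H)$ for some $j\geq 0$. Since $s$ and $b$ commute, the two stabilizations of genus $g$ are equivalent.

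Given a move, Lemma~\ref{l:Split} lets us use the same $R$ before and after. A move inside the solid torus does not affect $H(\cS,R)$. A move outside either preserves it or destabilizes it.
\end{proof}

\begin{lem}
\label{l:Cerf}
Suppose $f_0$ and $f_1$ are admissible and determine isotopic splittings of $N$, of genus $g$. Then $\cS(f_0)$ and $\cS(f_1)$ are connected by moves and their inverses, through systems of genus at most $g$.
\end{lem}

\begin{proof}
First, the two splittings are isotopic in $Y$. To see this, pull back by an ambient isotopy of $N$ carrying one to the other. The vertices then trace paths that begin and end in the lower side $V$ of the first splitting. Since $\pi_1(V)\to\pi_1(N)$ is onto, these paths can be homotoped into $V$ relative to their ends, and by general position the vertices need not collide. Thus the isotopy of surfaces can be chosen to miss the vertex balls.

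Next, $f_0$ and $f_1$ are joined by a path of functions along which only pairs of indices $(0,1)$ or $(2,3)$ are born or die. This is standard. Reorder the critical values so that each Heegaard surface is a level, and make the two surfaces coincide. On each side the functions determine spines of the same compression body. These differ by isotopies, edge slides, and collapses and expansions of edges (see \cite{ST93}), all of which are realized by such paths. The product structures on the complement of the spines are isotopic by \cite[Lemma 3.5]{Wa68b}.

At the start of the path, create a small cancelling pair of critical points of $f|_\tau$ near an end of each edge, and keep these pairs until the end. Make the path generic with respect to $\tau$. Three kinds of event change $\cS(f)$.

\medskip
\noindent{\it Case 1. Two critical values cross.}
Call a critical point \emph{low} if it has index $0$ or $1$ or is a minimum of $f|_\tau$, and \emph{high} otherwise. Suppose both points are low or both are high. Then each component of the slab containing them is a body, and the two orders consolidate to the same system.

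Suppose $p$ is low and $q$ is high. When $p$ is below $q$, consolidation leaves the components of the level between them as the only thick levels in the slab. Untelescope along the cocore of $p$ and the core of $q$, which are disjoint small disks. For an extremum of $f|_\tau$, use the disk cutting off a small trivial ball around it, and for index $0$ or $3$ use no disk. After discarding those small balls we obtain, up to consolidations, the system with $q$ below $p$.

\medskip
\noindent{\it Case 2. A pair of indices $(0,1)$ or $(2,3)$ is born or dies.}
A small sphere around the new extremum is a thin level. Discarding the ball it bounds and consolidating gives the system without the pair.

\medskip
\noindent{\it Case 3. A pair of critical points of $f|_\tau$ is born or dies.}
Let $f$ be the function without the pair. The monotone arc of $\tau$ on which the pair appears has an extremum $p$ at one of its ends, say a minimum. Deform $f$ by subtracting a growing bump function centered at $p$. This creates a $(0,1)$ pair and no new critical points on $\tau$. It ends with a function $f'$ for which a small trivial ball $B$ around $p$ is a component of a sublevel set.

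Carry the small pair on $\tau$ through this deformation, and then slide it along $\tau$ into $B$, obtaining $f''$. Only Cases 1 and 2 occur along the way. The functions $f'$ and $f''$ agree outside $B$. So after discarding $B$, their systems agree up to consolidations.
\end{proof}

We can now prove the main theorem.

\bigskip
\noindent{\bf Theorem \ref{t:Isotopy}.} {\it There is a finite set $\Omega$ of slopes on $T$ such that, if $d(\alpha,\Omega)\ge 3$, then two Heegaard splittings of $M$, of any genus, are isotopic in $M(\alpha)$ if and only if they are equivalent.}

\begin{proof}
Take $\Omega$ as in Section~\ref{s:Disks}. Equivalent splittings are isotopic in every filling. Conversely, let $H_0$ and $H_1$ be splittings of $M$ of genus $g$ that are isotopic in $N$. They induce the same partition of $\bdy N$, which we use for $Y$.

Identify $M$ with $M\setminus (T\times[0,\frac12))$, and choose a Morse function on it that determines $H_i$. Extend it over the complementary solid torus with two critical points, and add $(0,1)$ pairs to make the non-ideal vertices minima. After a small adjustment this gives an admissible function $f_i$ on $Y$ for which $T\times\{\frac12\}$ is a component of a regular level. Thus $\cS(f_i)$ is split, and $r(\cS(f_i))$ is the class of $H_i$.

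By Lemma~\ref{l:Invariant} and Proposition~\ref{p:Extend}, $r$ extends to all systems of genus at most $g$ and is unchanged by moves. Lemma~\ref{l:Cerf} gives $r(\cS(f_0))=r(\cS(f_1))$. So $H_0$ and $H_1$ are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Main}]
Part (1) restates the two theorems, since filling commutes with stabilization.

A splitting that is neither stabilized nor boundary stabilized is alone in its equivalence class. By (1) its image is unstabilized and has no other preimage. Every other splitting of $M$ has a stabilized image. Together with Theorem~\ref{t:Existence}, this proves (2).

For (3), note that $sb=bs$, and that $b^2=s^2$ by the classification of splittings of $T\times[0,1]$. Put $\nu(H)=s(H)$ if $T$ lies on the same side of $H$ as it does for the two given splittings, and $\nu(H)=b(H)$ otherwise. The two identities give $\nu(s(H))=\nu(b(H))$ for every $H$. So $\nu$ is constant on equivalence classes, and the given splittings have the same stabilization.
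\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Gluing}]
Triangulate $M$ and $M'$, and define $\Omega$ and $\Omega'$, as in Section~\ref{s:Disks}. Let $N=M\cup_\phi M'$, and let $\tau$ consist of the edges of both triangulations. The two collars form a single piece $T\times[-1,1]$. As before, $X$ is irreducible, $T$ is incompressible in $X$, and no sphere has exactly one puncture. Read ``parallel to $T$'' as ``isotopic to $T$ in $X$''. Crossing surfaces now have their boundary in $A$. The argument changes in three places.

First, in Lemma~\ref{l:Labels} apply Step 3 at both ends of the collar. A member with no labelled leaf then gives $d(\Omega,\phi(\Omega'))\le2$, contrary to hypothesis. So Proposition~\ref{p:Connected} holds with $k=2$.

Second, in Case 2 of Lemma~\ref{l:GoodLevel} we must find a thick level $F$ with $(F\cup\cR)\cap X$ crossing and with compressing disks in both bodies. Since $\Gamma(\cR\cap X)$ is empty, Proposition~\ref{p:Connected} shows that some torus $T_1$ isotopic to $T$ misses $\cR$. Let $F$ be the thick level of the block containing $T_1$. If either body of $F$ were a product, $T_1$ could be pushed off $F$, and the system would be split by Lemma~\ref{l:Split}. So both bodies have compressing disks.

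Suppose a torus $T_2$ isotopic to $T$ misses $F\cup\cR$. If it lies in the block of $F$, Lemma~\ref{l:Split} again shows that the system is split. Otherwise $T_1$ and $T_2$ lie in different blocks and cobound a product in $X$ \cite{Wa68b}. This product contains a thin level, which is incompressible and not a sphere, hence parallel to $T$. So the system is split in either case, contrary to hypothesis. Thus $(F\cup\cR)\cap X$ is crossing, and Proposition~\ref{p:Extend} holds.

Third, a thin level $R$ isotopic to $T$ now determines a pair $(H,H')$, by amalgamating on each side. The identifications of the two sides with $M$ and $M'$ are well defined up to isotopy. Indeed, $T$ is not a fiber of $X$, so the space of surfaces isotopic to it is simply connected \cite{Ha76}. Let $r$ be the class of this pair modulo the stated relations, after stabilizing either member until the amalgamation has genus $g$. Changing $R$ transfers a splitting of $T\times[0,1]$ from one member to the other, which the relations allow. So Lemma~\ref{l:Invariant} holds.

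The relations do not change the amalgamation of a pair. The proofs of Theorems~\ref{t:Existence} and~\ref{t:Isotopy} now give surjectivity and injectivity, using admissible functions that have $T$ as a component of a regular level.
\end{proof}

\end{document}
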